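\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{derham}{Theorem}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\dR}{{\rm dR}}
\DeclareMathOperator{\Div}{div}

\title[On a theorem of Sibony]{An elementary proof of Sibony's theorem on $(n-2)$-complete domains in projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Sibony gives a strictly psh function near the boundary of a strongly $(n-2)$-complete domain $U\subset\P^n$, $n\geq 3$, when $\partial U$ is $\Cc^1$ and $H^{2n-2}_\dR(U)\neq 0$. We prove it by showing that its hypotheses are incompatible. The same is true of its version for compact sets.

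The vanishing theorem responsible for this is classical. We derive it from one differential inequality along an explicit flow, using neither the $\overline\partial$-equation nor Morse theory.
\end{abstract}

\maketitle

\noindent
{\bf Classification AMS 2020:} Primary: 32F10; Secondary: 32Q55, 32U10

\section{Introduction}

This note concerns the main theorem of \cite{Si}, on strictly plurisubharmonic (psh) functions near a real hypersurface of $\P^n$.

A smooth real function $\rho$ is an exhaustion if all the sets $\{\rho\leq c\}$ are compact. An $n$-dimensional complex manifold is called strongly $q$-complete when it carries an exhaustion whose Levi form is, at every point, positive definite on some complex subspace of dimension $n-q+1$. The statement to be proved is \cite[Theorem 1.1]{Si}.

\begin{theorem}[Sibony]\label{T:main}
Let $n\geq 3$, and let $U\subset\P^n$ be a strongly $(n-2)$-complete domain with $\Cc^1$ boundary. If $H^{2n-2}_\dR(U,\C)\neq0$, then some neighborhood of $\partial U$ carries a strictly psh function.
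\end{theorem}

The argument in \cite{Si} combines the Andreotti--Grauert theorem \cite{AG}, Hodge theory for currents, duality for Whitney jets and the Hahn--Banach theorem. Our first observation is that no function needs to be constructed, because \emph{no domain satisfies the hypotheses of Theorem \ref{T:main}}. This is the case $q=n-2$, $k=2n-2$ of the next result.

\begin{theorem}\label{T:van}
If $U$ is a strongly $q$-complete manifold of dimension $n$, then $H^k_\dR(U,\C)=0$ for $k\geq n+q$.
\end{theorem}

Sibony also states a version of Theorem \ref{T:main} for a compact set $X$ having a neighborhood $V$ with $H^2_\dR(V,\C)=0$ \cite[Theorem 4.1]{Si}, and a non-existence result for hypersurfaces \cite[Corollary 1.2]{Si}. The following corollary shows that the former is vacuous too, and proves the latter with a completeness assumption on one side only. We write $\omega$ for the Fubini--Study form.

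\begin{corollary}\label{C:X}
Let $X\subset\P^n$, $n\geq3$, be a compact set with strongly $(n-2)$-complete complement. Then $\omega$ is not $d$-exact on any neighborhood of $X$.

In particular, if a compact $\Cc^1$ hypersurface divides $\P^n$ into two domains $U^\pm$, and $U^+$ is strongly $(n-2)$-complete, then $H^2_\dR(U^-,\C)\neq0$.
\end{corollary}

Theorem \ref{T:van} is not new. It goes back to Serre \cite{Se} and Andreotti--Frankel \cite{AF} for Stein manifolds, and to Sorani \cite{So} for general $q$; see also \cite{FSS}. Since it carries the whole weight of Theorem \ref{T:main}, we prove it in full. There are two standard proofs. One applies the Andreotti--Grauert theorem to the holomorphic de Rham complex. The other perturbs $\rho$ into a Morse function by Sard's theorem, and then uses the Morse lemma to attach a cell at each critical point. The second proof also controls the homotopy type, which we do not need.

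Our proof leaves $\rho$ as it is, however degenerate its critical points may be. If $S$ is the real Hessian of $\rho$ and $N$ is large, the flow of $-e^{NS}\nabla\rho$ shrinks the volume of a given $k$-cycle to zero. Beyond calculus on manifolds, we use only the following fact, see \cite[Chapter 18]{Le}.

\begin{derham}[de Rham]
A smooth closed $k$-form on a manifold is exact if its integral over every smooth singular $k$-cycle is zero.
\end{derham}

We know of no earlier source for this proof, but its ingredients have a history. The linear algebra at a critical point is that of the Morse-theoretic proof. Killing homology by a flow that decreases volume is an idea of Lawson--Simons \cite{LS}, developed by Elworthy--Rosenberg \cite{ER}. Limits of forms under a gradient flow are studied by Harvey--Lawson \cite{HL}. Adding a Lyapunov function to the logarithm of the volume is Leonov's method in the dimension theory of attractors \cite{LB,NR}. The factor $e^{NS}$ plays the role of the change of metric which makes negative eigenvalues small in \cite{AV}.

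Section 2 contains the proofs of Theorems \ref{T:van} and \ref{T:main}. Section 3 deals with Corollary \ref{C:X} and gives two examples.

\section{Constructing a contracting flow}

Let $U$ be strongly $q$-complete, not necessarily connected, with exhaustion $\rho$ as in the definition. Let $n+q\leq k\leq 2n$. Fix any Riemannian metric on $U$, with Levi-Civita connection $\nabla$, and let $S$ be the symmetric endomorphism $v\mapsto\nabla_v\nabla\rho$ of the real tangent bundle. For a vector field $\xi$ and a real $k$-plane $P\subset T_xU$, put
$$
\Div_P\xi:=\sum_{j=1}^k\langle\nabla_{e_j}\xi,e_j\rangle ,
$$
where $(e_j)$ is any orthonormal basis of $P$.

\begin{proposition}\label{P:field}
Let $K=\{\rho\leq c\}$. There are a smooth vector field $\xi$ on $U$, with $d\rho(\xi)\geq0$, and constants $A,\epsilon>0$ such that
\begin{equation}\label{e:key}
\Div_P\xi+A\,d\rho_x(\xi)\geq\epsilon
\end{equation}
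for every $x\in K$ and every real $k$-plane $P\subset T_xU$.
\end{proposition}

\begin{proof}
These pairs $(x,P)$ form a compact space $G$. Let $G_0\subset G$ be the closed subset where $x$ is a critical point of $\rho$.

Let $(x,P)\in G_0$ and let $J$ denote the complex structure. The complex subspace $P\cap JP$ has complex dimension at least $k-n\geq q$. So it contains a vector $v$ on which the Levi form is positive. As $x$ is critical, $\langle Sv,v\rangle$ is the ordinary second derivative of $\rho$ in the direction $v$, in any chart. In a holomorphic chart we get
$$
\langle Sv,v\rangle+\langle SJv,Jv\rangle
=4\sum_{j,l}\frac{\partial^2\rho}{\partial z_j\partial\bar z_l}(x)\,v_j\bar v_l>0 .
$$
Both $v$ and $Jv$ lie in $P$. Hence the continuous function
$$
m(x,P):=\max\{\langle Se,e\rangle:\ e\in P,\ |e|=1\}
$$
is positive on $G_0$. Choose $N>0$ such that $m\geq k/N$ on $G_0$, and define
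$$
\xi:=e^{NS}\,\nabla\rho .
$$
The endomorphism $e^{NS}$ is positive definite. Therefore $d\rho(\xi)\geq0$, with equality only at critical points.

Let again $(x,P)\in G_0$. Since $\nabla\rho(x)=0$, we have $\nabla_v\xi=e^{NS}Sv$ at $x$. Every real number $\lambda$ satisfies $\lambda e^{N\lambda}\geq\lambda$ and $\lambda e^{N\lambda}\geq-1/N$. Diagonalizing $S$, we obtain
$$
e^{NS}S\geq S\qquad\text{and}\qquad e^{NS}S\geq-\frac1N\,{\rm Id}.
$$
Take an orthonormal basis of $P$ with $\langle Se_1,e_1\rangle\geq k/N$. Apply the first inequality to $e_1$ and the second to $e_2,\dots,e_k$. This gives
$$
\Div_P\xi\geq\frac kN-\frac{k-1}N>0 .
$$

Thus $\Div_P\xi>0$ on $G_0$, and $d\rho(\xi)>0$ on $G\setminus G_0$. It follows that the open sets $\{\Div_P\xi+A\,d\rho(\xi)>0\}$, which increase with $A>0$, cover $G$. By compactness one of them is all of $G$. For this $A$, let $\epsilon$ be the minimum over $G$ of the left side of \eqref{e:key}.
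\end{proof}

\begin{proof}[Proof of Theorem \ref{T:van}]
Let $\alpha$ be a closed $k$-form and $\sigma$ a smooth $k$-cycle in $U$. Choose $c$ such that $\sigma$ lies in $K=\{\rho\leq c\}$. Take $\xi,A,\epsilon$ from Proposition \ref{P:field}, and let $\phi_t$ be the flow of $-\xi$. The exhaustion $\rho$ does not increase along the orbits. So $\phi_t$ is defined on $U$ for all $t\geq0$, and $\phi_t(K)\subset K$.

Let $v_1,\dots,v_k$ be independent tangent vectors at $x\in K$. Put $v_j(t):=(\phi_t)_*v_j$, let $P_t$ be the span of these vectors, and let $W(t):=|v_1(t)\wedge\dots\wedge v_k(t)|$. Then
$$
\frac d{dt}\log W(t)=-\Div_{P_t}\xi .
$$
Indeed, a constant linear change of the $v_j$ affects neither side, so we may suppose that the $v_j(t)$ are orthonormal at the time considered. The left side is then $\sum_j\langle v_j'(t),v_j(t)\rangle$, and the covariant derivative $v_j'(t)$ along the orbit equals $-\nabla_{v_j(t)}\xi$.

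Inequality \eqref{e:key} now reads
$$
\frac d{dt}\Big(\log W(t)+A\,\rho(\phi_t(x))\Big)\leq-\epsilon .
$$
Hence $W(t)\leq e^{A(c-\min\rho)}e^{-\epsilon t}\,W(0)$. As $\alpha$ is bounded on $K$, the forms $\phi_t^*\alpha$ tend to $0$ uniformly on $K$. Since $\phi_t$ is homotopic to the identity, Stokes' formula gives
$$
\int_\sigma\alpha=\int_\sigma\phi_t^*\alpha\longrightarrow0\qquad(t\to+\infty).
$$
So all the periods of $\alpha$ vanish, and $\alpha$ is exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Theorem \ref{T:van}, every strongly $(n-2)$-complete domain $U\subset\P^n$ has $H^{2n-2}_\dR(U,\C)=0$. The hypotheses are thus never met, and the theorem holds. No regularity of $\partial U$ is needed.
\end{proof}

\section{Compact sets and hypersurfaces in $\P^n$}

We deduce Corollary \ref{C:X} by a standard cut-off argument. A similar one appears in \cite[Section 2]{Si}.

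\begin{proof}[Proof of Corollary \ref{C:X}]
Let $U:=\P^n\setminus X$. By Theorem \ref{T:van}, $\omega^{n-1}=d\beta$ on $U$ for some form $\beta$. Suppose that $\omega=d\varphi$ on an open set $V\supset X$. Choose a smooth function $\chi$ with compact support in $V$ and equal to $1$ near $X$. The closed form $\theta:=\omega-d(\chi\varphi)$ has compact support in $U$. Stokes' formula gives the contradiction
$$
0<\int_{\P^n}\omega^n=\int_{\P^n}\theta\wedge\omega^{n-1}=\int_U d(\theta\wedge\beta)=0 .
$$

For the second assertion take $X=\overline{U^-}$. A partition of unity gives a smooth vector field on $\P^n$ which is transverse to the hypersurface and points into $U^-$. Its time-one map $\psi$ sends $X$ into $U^-$. So $V:=\psi^{-1}(U^-)$ is a neighborhood of $X$ diffeomorphic to $U^-$, and $H^2_\dR(V,\C)\neq0$ by the first assertion.
\end{proof}

\begin{remarks}
\leavevmode
\begin{enumerate}
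\item For $n\geq4$, Theorem \ref{T:main} becomes false if the cohomological hypothesis is deleted. Consider the smoothly bounded domain
$$
U=\{u<1\},\qquad u=\frac{|z_2|^2+\dots+|z_n|^2}{|z_0|^2+|z_1|^2}.
$$
The fibers in $U$ of the map $[z]\mapsto[z_0:z_1]$ are balls of dimension $n-1\geq3$, and the exhaustion $-\log(1-u)$ is strictly psh on each of them. So $U$ is strongly $(n-2)$-complete. But $\partial U$ contains the projective line $\{[a:b:a:b:0:\dots:0]\}$. By the maximum principle, no function is strictly psh near $\partial U$.

\item In \cite{Si}, Theorem \ref{T:main} is reduced to the version for compact sets by means of Proposition 2.1 of that paper. According to it, $H^{2n-2}_\dR(U,\C)\neq0$ makes $\omega$ exact near $X=\P^n\setminus U$. This implication fails for general smooth domains. Let $X$ be a closed tubular neighborhood of a smooth complex curve of positive genus. Since $H^1(\P^n,\C)=0$, the non-zero group $H^1(X,\C)$ injects into $H^2_c(U,\C)$. So $H^{2n-2}_\dR(U,\C)\neq0$ by Poincar\'e duality, while $\omega$ has positive integral over the curve. The proof in Section 2 does not use this reduction.

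\item The duality argument of \cite[Section 4]{Si} uses completeness only through the vanishing of the Dolbeault group $H^{n,n-2}(\P^n\setminus X)$. We do not claim that it is vacuous under this weaker assumption. Nor does our observation affect the result on the $\overline\partial$-equation in \cite[Theorem 5.1(i)]{Si}.
\end{enumerate}
\end{remarks}

\end{document}
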